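\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\vac}{|0\rangle}
\newcommand{\mult}{\mathsf m}
\newcommand{\ee}{\mathsf e}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Local charges of the principal chiral model]{Local charges of the principal chiral model, the Yangian, and resonant screening currents}
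\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical principal chiral model of a compact simple group has commuting local charges whose spins are the exponents modulo the Coxeter number. Evans, Hassan, MacKay and Mountain conjectured that such a family survives quantization. We prove this for every group, to all orders in perturbation theory, and show that there are no other invariant local charges.

The renormalization group reduces the problem to finding the kernel of one explicit operator on a Fock space, a Yangian generator. We determine this kernel using central elements of quantum affine algebras at roots of unity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Local charges and exponents}
Local conserved charges of higher spin are the source of factorized scattering in two dimensions. Recall that the \emph{principal chiral model} of a compact simple Lie group $G$ is the theory of harmonic maps $g$ from the plane to $G$. Its equations of motion imply
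\begin{equation}\label{classical}
\db\, P(g^{-1}\del g)=0
\end{equation}
for every invariant polynomial $P$ on the Lie algebra. If $P$ has degree $s+1$, this gives a conserved charge of spin $s$. Let $h$ be the Coxeter number, and put
\[
\mult(s):=\text{the number of exponents of $G$ congruent to $s$ modulo $h$.}
\]
Evans, Hassan, MacKay and Mountain \cite{EHMM} found a Poisson-commuting family of these charges with $\mult(s)$ members of spin $s$; see \cite{Ev} for the exceptional groups.

In the quantum theory \eqref{classical} acquires an anomaly. Polyakov \cite{Po2} and Goldschmidt and Witten \cite{GW} observed that at low spin there may be so few candidates that the anomaly has to be a total derivative. This produces quantum charges in a few cases, notably spins $2$ and $3$ for classical groups \cite{EHMM,EKMY}; see \cite{KMS} for a systematic treatment. As the spin grows the candidates proliferate, and the counting becomes inconclusive. It was conjectured in \cite{EHMM}, and again in \cite[\S6]{EKMY}, that a whole commuting family nevertheless survives.

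Our main result, Theorem \ref{thm:pcm}, proves this. It says that \emph{to all orders in perturbation theory, the principal chiral model has exactly $\mult(s)$ independent invariant local charges of spin $s$, and as many of spin $-s$, for every $s\geq1$, and these charges all commute.} The polynomials $P$ which survive are the invariant solutions of
\begin{equation}\label{period}
\del_X\nabla P(u)=\frac{s}{h^\vee}\sum_{\alpha>0}\frac{\alpha(X)\,\alpha(\nabla P(u))}{\alpha(u)}\,\alpha,
\qquad X,u\in\h ,
\end{equation}
where $\h$ is a Cartan subalgebra and $h^\vee$ the dual Coxeter number.

The theorem concerns formal power series in the coupling. We make no claim about the non-perturbative theory. From field theory we quote the standard facts of renormalization theory listed in \S\ref{sec:ren}.

\subsection{The Yangian generator}
We shall see that, in a suitable basis of operators, the anomaly is given exactly by its first-order term. That term is the operator
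\[
Y(X)=\tfrac13\Res\,{:}\bigl(X,[\Phi,[\Phi,\Phi']]\bigr){:}
\]
on the Fock space of a Lie-algebra-valued chiral boson $\Phi$. It is the infinite-level limit of the non-local Yangian generator of the WZW model \cite{BMM}.

The bulk of the paper is therefore algebraic, and independent of field theory. Theorem \ref{thm:alg} determines the invariant local charges which commute with the Yangian generator, both at infinite level and in the affine vertex algebra at generic level.

\subsection{Motivation}
Alfonsi and Young \cite{AY} study higher current algebras as tools for a specific problem: to construct the higher Hamiltonians of integrable quantum field theories, viewed as Gaudin models of affine type \cite{FF2,Vi,LVY}. The principal chiral model is the basic non-ultralocal example in that programme. We treat its local Hamiltonians here, though by different means. A closely related problem, for the $SU(2)$ WZW model, was studied recently by Lacroix and Molines \cite{LM}, who constructed commuting charges of spins $1,3,5,7$.

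\subsection{Resonant screening currents}
Feigin and Frenkel \cite{FF1} quantized the local charges of affine Toda theory by showing that a cohomology computed in the classical limit does not change under deformation. That cannot work here, because most of the laws \eqref{classical} are destroyed.

Instead we deform $Y$ to a system of screening currents depending on a parameter $\eps$. They generate the positive part of a quantum affine algebra with $q=e^{\pi\ii\eps}$. When $s$ is an exponent and $\eps=s/(mh^\vee)$, this algebra has an extra central, primitive element of weight $m\delta$. Primitivity makes the corresponding product of screening currents a local field of spin $s+1$, and centrality makes it conserved. A Gaussian period relation shows that it is nonzero. Since this works for infinitely many $m$, a charge of spin $s$ exists for all $\eps$.

Several ideas here have precedents. In quantum KdV theory, non-local charges are known to have poles with local residues at special couplings \cite{BLZ}. Lentner relates poles of screening integrals to extensions of Nichols algebras \cite{Le}. Our period relation is a Gaussian relative of the results of \cite{SV,CM}. Polynomial solutions of equations like \eqref{period} are studied in \cite{FS}. The renormalization group argument is modelled on Zee's proof of the Adler--Bardeen theorem \cite{Ze}, and the parity argument for commutativity comes from \cite{FF1}.

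\subsection{Outline}
In Section \ref{sec:Y} we define the Yangian generator and state Theorem \ref{thm:alg}. The upper bound in that theorem is proved in Section \ref{sec:upper}. Sections \ref{sec:dist} and \ref{sec:res} introduce the screening distributions and the resonant element, and Section \ref{sec:lower} uses them to prove the lower bound. Section \ref{sec:pcm} treats the principal chiral model. The period relation is proved in the appendix.

\section{The Yangian generator}\label{sec:Y}

\subsection{Conventions}
Let $\g$ be the complexified Lie algebra of $G$, of rank $r$. We normalize its invariant form so that long roots have square length $2$, and use it to identify $\h^*$ with $\h$. Let $\{I_b\}$ be an orthonormal basis of $\g$; repeated indices $b$ are summed. The number $\mult(s)$ is the multiplicity of $e^{2\pi\ii s/h}$ as an eigenvalue of a Coxeter element. It is at most $1$, except in type $D_{2n}$, where it can be $2$.

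Let $V^k=U(\g_-)\vac$ be the universal affine vertex algebra of level $k$. Here $\g_-$ is spanned by the modes $X_{-l}$, $l\ge1$. We write $\del$ for the translation operator. We call the conformal grading \emph{depth}, and write $V^k_+$ for the part of positive depth. For $X\in\g$ put
\[
Q(X):=\sum_{l\ge1}\frac1l\,[X,I_b]_{-l}\,(I_b)_l .
\]
We have $[\del,Q(X)]=-[X,I_b]_{-1}(I_b)_0$, so $Q(X)$ commutes with $\del$ on $G$-invariant vectors.

\subsection{Infinite level}
Let $V^\infty:=\mathrm{Sym}(\g_-)$. We regard it as the ring of differential polynomials in a $\g$-valued field $j$, with $X_{-l-1}=(X,\del^lj)/l!$. It is graded by depth and by polynomial \emph{degree}. Put $j(x)=\sum_l x^l\del^lj/l!$ and $\phi(x)=\int_0^xj$. To $\xi=\sum_l(\xi_l)_{-l}\in\g_-$ we attach the series $\xi(x)=\sum_l\xi_lx^{-l}$. Define $Y=Y_++Y_-$ on the generating function $e^\xi$ by
\begin{equation}\label{Y}
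Y_+(X)e^\xi=\Res\bigl(\xi,[j,[\phi,X]]\bigr)e^\xi,\qquad
Y_-(X)e^\xi=-\Res\bigl(\phi,[\xi',[\xi,X]]\bigr)e^\xi .
\end{equation}
Thus $Y_\pm$ has degree $\pm1$, and $Y_+(X)$ is the derivation $j(x)\mapsto[j(x),[\phi(x),X]]$.

The chiral boson without zero modes acts on $e^\xi$ as $\Phi=\phi-\xi$. The variation of $\frac13\Res(X,[\Phi,[\Phi,\Phi']])$ is $-\Res(\delta\Phi,[\Phi',[\Phi,X]])$, so \eqref{Y} agrees with the formula in the introduction.

\begin{lem}\label{lem:limit}
Identify $V^k$ with $V^\infty$ by symmetrization, and conjugate by $k^{\deg/2}$. Then on invariant vectors $k^{-1/2}Q(X)$ is a polynomial in $k^{-1/2}$ with constant term $Y(X)$.
\end{lem}
\begin{proof}
Symmetrization commutes with $G$ and $\del$, and sends $e^\xi$ to $\exp(\xi)\vac$. For $Z\in\g_-$, the vector $Z\exp(\xi)\vac$ corresponds to $(Z-\frac12[\xi,Z]+\cdots)e^\xi$. Also
\[
X_l\exp(\xi)=\exp(\xi)\bigl(X_l+[X_l,\xi]+\tfrac12[[X_l,\xi],\xi]+\cdots\bigr).
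\]
Hence $Q=Q'+kQ''$ with $Q',Q''$ independent of $k$. The operator $Q'$ has degree at most $1$, with top component $Y_+$. The operator $Q''(X)$ has degree at most $0$, with top component $X_0$, which kills invariants. Its component of degree $-1$ multiplies $e^\xi$ by
\[
\sum_{p,p'}\Bigl(-\tfrac12[\xi_p,[X,\xi_{p'}]]+\tfrac{p'}{2(p+p')}[X,[\xi_p,\xi_{p'}]]\Bigr)_{-p-p'}
=\sum_{p,p'}\tfrac{p'}{p+p'}[\xi_{p'},[\xi_p,X]]_{-p-p'},
\]
and this is $Y_-(X)$.
\end{proof}

\subsection{Local integrals of motion}
For $k\in\CC\cup\{\infty\}$ and $s\ge1$ define
\begin{align*}
\I^k_s&:=\{A\in (V^k)^G\text{ of depth }s+1: Q(X)A\in\del V^k\text{ for all }X\}\big/\text{total derivatives},\\
\K^k&:=\{A\in (V^k_+)^G: Q(X)A=0\text{ for all }X\},
\end{align*}
where $Q$ means $Y$ when $k=\infty$. The main algebraic result is the following.

\begin{thm}\label{thm:alg}
We have $\dim\I_s^\infty=\mult(s)$. Taking the component of degree $s+1$ identifies $\I_s^\infty$ with the space of invariant polynomials of degree $s+1$ obeying \eqref{period}.

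Moreover $\dim\I^k_s\ge\mult(s)$ for every $k\in\CC$, with equality for all but finitely many $k$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:limit}, $\I^k_s$ is the kernel of a matrix depending algebraically on $k$, including at $\infty$. Its dimension therefore takes its minimum value $d_s$ for all but finitely many $k$. The same holds for each graded piece of $\K^k$.

Proposition \ref{prop:upper} below gives $\K^\infty=0$. It also embeds $\I^\infty_s$ in the space of solutions of \eqref{period}, and shows that this space has dimension at most $\mult(s)$. In particular, for generic $k$ the space $\K^k$ vanishes in depths at most $s$. Proposition \ref{prop:lower} then gives $d_s\ge\mult(s)$. So $\mult(s)\le d_s\le\dim\I^\infty_s\le\mult(s)$.
\end{proof}

For example, when $\g=\mathfrak{sl}_2$ the space $\I_3^\infty$ is spanned by $(j,j)^2-\frac{10}3(\del j,\del j)$.

\section{The upper bound}\label{sec:upper}
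In this section we allow differential polynomials to depend also on an auxiliary scalar field $\chi$, on which $G$ and $Y$ act trivially. They always have positive degree in $j$. Such a polynomial $A$ is a total derivative, written $A\equiv0$, if and only if $\int A\,dx=0$ for all compactly supported $j$ and all $\chi$.

\subsection{Gauge invariance}
\begin{lem}\label{lem:gauge}
Let $A$ be invariant, with $Y_+(X)A\equiv0$ for all $X$. Then $C_0:=\delta A/\delta j$ obeys $[C_0,j]=0$.
\end{lem}
\begin{proof}
Write $D_X=Y_+(X)$. From the definition, $D_Xj=0$ and
\[
[D_X,\del]C=[C,[j,X]]
\]
for every equivariant $\g$-valued differential polynomial $C$. We construct equivariant $C_1,C_2,\dots$ with
\begin{equation}\label{chain}
[C_l,j]=\del C_{l+1},\qquad D_XC_l=[X,C_{l+1}],\qquad l\ge0 .
\end{equation}

Invariance of $A$ gives $C_1$ with $[C_0,j]=\del C_1$. For compactly supported $j$, put $\psi=\int_{-\infty}^xj$. The variation $\delta j=[j,[\psi,X]]$ changes an equivariant $C$ by $\delta C=D_XC+[C,[\psi,X]]$, and changes $A$ by $D_XA$. Hence $\int(C_0,[j,[\psi,X]])=0$. Differentiating this identity with respect to $j$, and using the symmetry of the Hessian, we get
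\[
\delta C_0-[C_0,[\psi,X]]-[X,C_1]=0 .
\]
This is \eqref{chain} for $l=0$. Given \eqref{chain} for $l$, we have
\[
\del D_XC_{l+1}=[[X,C_{l+1}],j]-[C_{l+1},[j,X]]=[X,[C_{l+1},j]] .
\]
So $[C_{l+1},j]$ is a total derivative, and \eqref{chain} follows for $l+1$.

Each step lowers the number of derivatives, so $C_l=0$ for large $l$. Suppose that $l\ge1$ and $C_{l+1}=0$. Take $j$ in the compact real form. Then $C_l$ and its complex conjugate $\bar C_l$ commute with $j$, so
\[
(\del C_l,\bar C_l)=([C_{l-1},j],\bar C_l)=0 .
\]
Thus $|C_l|^2$ is constant. It vanishes outside the support of $j$, so $C_l=0$. Descending, we reach $C_1=0$.
\end{proof}

\subsection{Restriction to the Cartan subalgebra}
For regular $u\in\h$ define
\[
X*_uv:=\sum_{\alpha>0}\frac{\alpha(X)\alpha(v)}{\alpha(u)}\,\alpha .
\]
We have $X*_uu=h^\vee X$, and the operators $X*_u$ are symmetric. They commute with one another, by the WDVV equations for root systems \cite{Ve}. For real $u$ they therefore form the algebra of all diagonal matrices in some real orthonormal basis of $\h$.

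\begin{lem}\label{lem:hydro}
Let $A\not\equiv0$ be invariant, with $Y(X)A\equiv0$ for all $X$. Let $A_d$ be its component of highest degree which is not a total derivative, and let $F$ be the restriction of $A_d$ to $\h$-valued fields $u$. Then $F\not\equiv0$, and $\mathcal E:=\delta F/\delta u$ obeys
\begin{equation}\label{hydro}
(\mathcal E,\,X*_u\del u)\equiv0\qquad\text{for all }X\in\h .
\end{equation}
\end{lem}
\begin{proof}
We may discard the components of degree greater than $d$. Then $Y_+A_d\equiv0$ and $Y_+A_{d-2}+Y_-A_d\equiv0$. By Lemma \ref{lem:gauge}, $\int A_d$ is invariant under pointwise conjugation of $j$. A regular jet can be conjugated into $\h$, so $F\not\equiv0$.

Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Linearizing $[C_0,j]=0$ at $j=u$ gives $\alpha(u)\,\delta C_0^\alpha=\alpha(\mathcal E)\,\delta j^\alpha$. So the part of $A_d$ quadratic in the root components is, up to a total derivative,
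\[
\sum_{\alpha>0}\frac{\alpha(\mathcal E)}{\alpha(u)}\,j^\alpha j^{-\alpha}.
\]

Now let $X\in\h$ and restrict to $j=u$. The restriction of $Y_+(X)A_{d-2}$ vanishes. By \eqref{Y}, $Y_-(X)$ restricts to $\sum_{\alpha>0}\alpha(X)\Res\alpha(u)\xi^\alpha\xi^{-\alpha}$. This operator commutes with $\del$, sees only the quadratic part above, and sends $j^\alpha j^{-\alpha}$ to $\alpha(X)\alpha(\del u)$. This gives \eqref{hydro}.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\K^\infty=0$. Taking the component of degree $s+1$ embeds $\I_s^\infty$ in the space of invariant solutions of \eqref{period} of degree $s+1$. That space has dimension at most $\mult(s)$.
\end{prop}
\begin{proof}
Let $0\ne A\in\K^\infty$, and apply Lemma \ref{lem:hydro} to $\chi A$. We get a nonconstant differential polynomial $F(u)$ which is killed by the flows $\dot u=X*_u\del u$. Let $\del^lu$ be the highest derivative occurring in $F$. The coefficient of $\del^{l+1}u$ in $\dot F$ is $X*_u(\del F/\del(\del^lu))$. It is nonzero for $X=u$, a contradiction.

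Next let $A$ represent a nonzero class in $\I_s^\infty$. Each monomial of $F$ contains $s+1-d$ derivatives. We suppose this number is positive and derive a contradiction.

Fix a real regular $p\in\h$, and let $\mathbf v_1,\dots,\mathbf v_r$ be an orthonormal basis diagonalizing the $X*_p$. For compactly supported $v=\sum v_a\mathbf v_a$, expand $\int F(p+v)=\sum_{n'\ge n}\mathcal G_{n'}(v)$ by degree in $v$, with $\mathcal G_n\neq0$. Then $n\ge2$. At order $n$, \eqref{hydro} says that $\mathcal G_n$ is invariant under translating each $v_a$ separately. Moving the supports apart, we get $\mathcal G_n(v)=\sum_a\mathcal G_n(v_a\mathbf v_a)$.

Choose $a$ such that $\mathcal G(w):=\mathcal G_n(w\mathbf v_a)$ is nonzero. Take the terms of order $n+1$ in \eqref{hydro}, with $v=w\mathbf v_a$ and $X=\mathbf v_a$. The term involving $\mathcal G_{n+1}$ vanishes by translation invariance, and what remains is
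\[
\Bigl(\sum_{\alpha>0}\frac{\alpha(\mathbf v_a)^4}{\alpha(p)^2}\Bigr)\int\frac{\delta\mathcal G}{\delta w}\,ww'\,dx=0 .
\]
The prefactor is positive, so $\mathcal G$ is conserved by the flow $\del_\tau w=ww'$. Varying $w$, we find that $\del_\tau-w\del$ kills $\delta\mathcal G/\delta w$. This derivation sends $w$ to $0$ and $w'$ to $w'^2$. For $l\ge2$ it sends $w^{(l)}$ to $(l+1)w'w^{(l)}$ plus terms free of $w'$. By considering the highest power of $w'$, we see that its kernel is $\CC[w]$. But every monomial of $\delta\mathcal G/\delta w\neq0$ contains a derivative. This is the contradiction.

Hence $d=s+1$ and $A_d=P(j)$ for a nonzero invariant polynomial $P$. Now \eqref{hydro} says that the one-form $(X*_u\nabla P,du)$ is closed. The derivative of the tensor $(X*_uv,w)$ with respect to $u$ is totally symmetric, so this means that the Hessian of $P$ commutes with every $X*_u$. The Hessian is therefore $w*_u$ for some $w$. Applying it to $u$ gives $s\nabla P=h^\vee w$, and this is \eqref{period}.

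Finally, \eqref{period} determines $\nabla P$ from its value at one regular point. Take a regular eigenvector of a Coxeter element, with eigenvalue $e^{2\pi\ii/h}$. The value of $\nabla P$ there lies in the eigenspace for $e^{2\pi\ii s/h}$, which has dimension $\mult(s)$.
\end{proof}

\section{Screening distributions}\label{sec:dist}

\subsection{Correlators}
Let $\alpha_0,\dots,\alpha_r$ be the simple roots of the untwisted affine algebra, and $\delta=\sum n_i\alpha_i$ its basic imaginary root. We write $\bar\gamma\in\h$ for the finite part of a weight $\gamma$. Choose nonzero $e_i\in\g_{\bar\alpha_i}$ for $i=0,\dots,r$.

Given levels $k_1,\dots,k_N$ and constants $c_1,\dots,c_N$, put
\[
V:=V^{k_1}\ox\dots\ox V^{k_N},\qquad \ee_i(x):=\sum_{\nu=1}^Nc_\nu\,e_i^{(\nu)}(x).
\]
Consider variables $x_1,\dots,x_n$ with \emph{colours} $i_1,\dots,i_n$. We write $\alpha_a$ for $\alpha_{i_a}$, and put $\gamma=\sum_a\alpha_a$. A \emph{correlator} of weight $\gamma$ is a component of
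\begin{equation}\label{corr}
\ee_{i_1}(x_1)\cdots\ee_{i_n}(x_n)\vac ,
\end{equation}
multiplied by a polynomial symmetric in the variables of each colour, or a sum of such. Correlators are rational functions with poles only on the diagonals. A component of \eqref{corr} of depth $d$ is homogeneous of degree $d-n$.

Let $J$ be a subset of the variables, of total weight $\gamma_J$, and scale their differences by $\rho\to0$. By the operator product expansion, a correlator then expands in powers $\rho^{d-|J|}$, where $d$ is the depth of a vector in $V$ of weight $\bar\gamma_J$. In particular $d\ge2$ unless $\gamma_J$ is a root.

Put $\omega(\gamma):=\sum_{a<b}(\alpha_a,\alpha_b)=\frac12(\gamma,\gamma)-\frac12\sum_a(\alpha_a,\alpha_a)$. Then $\omega(m\delta)=-mh^\vee$, and $\omega(\gamma)<0$ for every non-simple positive root $\gamma$. (For a real root this says that its coroot has height greater than $1$.)

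\subsection{Lusztig's form}
Fix $\eps_0\in\RR$. Let $R$ be the ring of germs of holomorphic functions of $\eps$ at $\eps_0$, and put $t=\eps-\eps_0$ and $q=e^{\pi\ii\eps}$. Let $\F$ be the free $R$-algebra on $E_0,\dots,E_r$.

A total order $\prec$ on the variables defines a word $w(\prec)\in\F$. For $u\in\F$ we write $u_\prec$ for the coefficient of this word in $u$. For two orders, let $q^{\prec,\prec'}$ be the product of $q^{(\alpha_a,\alpha_b)}$ over the pairs on which they disagree. Lusztig's symmetric form, normalized by $(E_i,E_i)=1$, is
\[
(u,w(\prec'))=\sum_\prec u_\prec\,q^{\prec,\prec'} .
\]
Let $\f$ be the quotient of $\F$ by the radical. It has a twisted coproduct $\Delta$, for which the $E_i$ are primitive and $(u,u'u'')=(\Delta u,u'\ox u'')$ \cite[Ch.~1]{Lu}.

\subsection{Boundary values}
For $u\in\F$ of weight $\gamma$ and a correlator $f$ of weight $\gamma$, define
\[
W^\pm_uf:=\sum_\prec u_\prec\prod_{a\prec b}(x_b-x_a\pm\ii0)^{\pm\eps(\alpha_a,\alpha_b)}\,f .
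\]
In the term $\prec$, the whole product including $f$ is the boundary value from the tube in which $\pm\operatorname{Im}x_a$ increases along $\prec$. So $W_u^\pm f$ is a tempered distribution on $\RR^n$, holomorphic in $\eps$. On the chamber where the $x_a$ increase along $\prec'$ it equals
\begin{equation}\label{chamber}
(u,w(\prec'))\prod_{a<b}|x_a-x_b|^{\pm\eps(\alpha_a,\alpha_b)}f .
\end{equation}

\begin{lem}\label{lem:unique}
Let $\eps$ be real and irrational. Fix $f$ and the sign, and let $W$ be any linear combination of the boundary values above, over all orders. If $W$ vanishes on the points of an open set $U$ which have distinct coordinates, then $W$ vanishes on $U$.
\end{lem}
\begin{proof}
Otherwise, choose a point of $U\cap\operatorname{supp}W$ with as many distinct coordinates as possible. Let $J$, with $|J|\ge2$, be a maximal set of variables which coincide there. Let $\zeta\in\RR^{|J|-1}$ be their differences, and $\eta$ the remaining coordinates. Near our point, $W$ is supported on $\zeta=0$. So for some test function $\varphi$, the pairing $\langle W,\varphi(\zeta/\rho,\eta)\rangle$ is a nonzero polynomial in $\rho^{-1}$.

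On the other hand, each boundary value is locally the product of a homogeneous distribution in $\zeta$, a distribution in $\eta$, and a holomorphic function. Taylor expanding the last in $\zeta$, we see that the pairing has an asymptotic expansion in the powers
\[
\rho^{\pm\eps\,\omega(\gamma_J)+d-1},
\]
with $d$ as in the operator product expansion. One of these exponents must be an integer $\le0$. As $\eps$ is irrational and $\omega(\gamma_J)$ is rational, this forces $\omega(\gamma_J)=0$ and $d\le1$. Then $\gamma_J$ is a non-simple positive root with $\omega(\gamma_J)=0$, which is impossible.
\end{proof}

\begin{prop}\label{prop:local}
The distribution $W_u^\pm f$ depends only on the class of $u$ in $\f$. If
\[
\Delta u-u\ox1-1\ox u\in t\,\f\ox\f ,
\]
then at $\eps=\eps_0$ it is supported on the line $x_1=\dots=x_n$.
\end{prop}
\begin{proof}
The first claim follows from \eqref{chamber} and Lemma \ref{lem:unique} for irrational $\eps$, and for all $\eps$ by continuity.

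A point off the line lies in a set $U=\{x_a<x_b:a\in J,\ b\notin J\}$, with $J$ proper and nonempty. Write the component of $\Delta u$ of weight $(\gamma_J,\gamma-\gamma_J)$ as $t\sum u'\ox u''$. Let $W'$ be the combination of boundary values in which the order ``$\prec'$ on $J$, followed by $\prec''$ on its complement'' has coefficient $\sum u'_{\prec'}u''_{\prec''}$. By \eqref{chamber}, $W^\pm_uf=tW'$ on every chamber in $U$. By Lemma \ref{lem:unique} this holds on all of $U$. Now set $t=0$.
\end{proof}

\subsection{The period relation}
Take all levels to be zero. Let $\Omega_\gamma$ be the span, over all $N$ and all $c_\nu$, of those components of \eqref{corr} in which each tensor factor has depth $0$ or $1$. Put $\mathsf g=\exp(-\frac12\sum x_a^2)$.

\begin{prop}\label{prop:period}
For each $\gamma$ there are finitely many homogeneous $f_\iota,f'_\iota\in\Omega_\gamma$, and $p_\iota\in R$, such that
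\[
(u,u')=\sum_\iota p_\iota\,\langle W^+_uf_\iota,\mathsf g\rangle\,\langle W^-_{u'}f'_\iota,\mathsf g\rangle
\qquad\text{for all $u,u'\in\F$ of weight $\gamma$.}
\]
\end{prop}
\begin{proof}
See Appendix \ref{sec:app}.
\end{proof}

\section{The resonant element}\label{sec:res}
Fix $s$ with $\mult(s)\ge1$. From now on $m$ is a sufficiently large prime, and
\[
\eps_0=\frac{s}{mh^\vee}.
\]

\subsection{The quantum Cartan matrix}
For $1\le i,j\le r$ put
\[
B_{ij}(\theta)=\sin\pi\theta(\alpha_i,\alpha_j),\qquad
D_i(\theta)=\sin\tfrac12\pi\theta(\alpha_i,\alpha_i),\qquad C=D^{-1}B ,
\]
where $D$ is diagonal. The entries of $C$ are trigonometric polynomials.

\begin{lem}\label{lem:cartan}
At $\theta=s/h^\vee$ there is a vector $\mathbf v$ with $C\mathbf v=0$ and $\mathbf v^TB'\mathbf v\ne0$, where $B'=dB/d\theta$. If $\mult(s)=2$, then $\mathbf v$ may be chosen either even or odd under the diagram involution.
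\end{lem}
\begin{proof}
In simply-laced types $C=2\cos\pi\theta-\mathsf A$, where $\mathsf A$ is the adjacency matrix. The eigenvalues of $\mathsf A$ are $2\cos(\pi e/h)$, with $e$ running over the exponents. So $\ker C$ has dimension $\mult(s)$. For real $\mathbf v\in\ker C$ we get $\mathbf v^TB'\mathbf v=-2\pi\sin^2(\pi\theta)|\mathbf v|^2\neq0$. If $\mult(s)=2$, then $\ker C=\ker\mathsf A$ contains the unique odd line, and hence also an even one.

In the other types put $v=\exp(\frac12\pi\ii\theta(\alpha,\alpha))$ with $\alpha$ short. Then $\det C$ is
\[
v^{2n-1}+v^{1-2n},\qquad v^{n+1}+v^{-n-1},\qquad v^6-1+v^{-6},\qquad v^4-1+v^{-4}
\]
in types $B_n,C_n,F_4,G_2$ respectively. In each case it has a simple zero at $\theta=s/h^\vee$. Let $\mathbf v$ span the kernel. As $B$ is symmetric, $D\mathbf v$ is a left null vector of $C$, and $\mathbf v^TB'\mathbf v=(D\mathbf v)^TC'\mathbf v$. Since the zero is simple, this is nonzero provided $D\mathbf v\ne0$.

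Now $v\neq\pm1$, so $D_i\ne0$ at the short nodes. If $D\mathbf v=0$, then $\mathbf v$ is supported on the long nodes and $\theta$ is an integer. But then the block of $C$ on the long nodes is $\pm2$ minus an adjacency matrix of finite type, which is invertible.
\end{proof}

\subsection{PBW bases}
Over the fraction field of $R$, the algebra $\f$ becomes the positive part $U^+$ of the quantum affine algebra $U$. Let $U_R\subset U$ be the $R$-subalgebra generated by the Chevalley generators $E_i,F_i,K_i^{\pm1}$. For large $m$, the elements $q_i-q_i^{-1}$, $[2]_i$ and $[3]_i$ are units in $R$. Hence $U_R$ is stable under the braid group, and the triangular decomposition gives $U_R\cap U^+=\f$. Let $\f^{\rm res}\subset U^+$ be the $R$-subalgebra generated by the divided powers of the $E_i$.

We use the following results.
\begin{enumerate}[(Q1)]
\item \cite{Be} There are real root vectors $E_\beta\in\f$, and commuting imaginary root vectors $H_{i,l}\in\f$ of weight $l\delta$, for $1\le i\le r$ and $l\ge1$. After rescaling by units and central factors, the $H_{i,l}$ are Drinfeld's Cartan generators. His other generators $x^\pm_{j,n}$ lie in $U_R$, and together with the $K_i^{\pm1}$ they generate $U$. We have $[H_{i,l},x^\pm_{j,n}]=B_{ij}(l\eps)\,x^\pm_{j,n+l}$, up to an invertible central factor independent of $i$.
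\item \cite{Ga}, \cite[\S3]{BN} The ordered products of divided powers $E_\beta^{n}/[n]_\beta!$ and of monomials in the elements $H_{i,l}/D_i(l\eps)$ form an $R$-basis of $\f^{\rm res}$.
\item \cite{Da}, \cite[\S2]{Ga} Two such products are orthogonal unless their real parts agree. If these agree, then up to a unit the pairing is $\prod_\beta1/[n_\beta]_\beta!$ times the pairing of the imaginary parts. The latter is the Fock space pairing determined by $(H_{i,l},H_{j,l})=u_lB_{ij}(l\eps)$, where $u_l\in R$ is a unit.
\end{enumerate}

\begin{prop}\label{prop:z}
Let $\mathbf v$ be as in Lemma \ref{lem:cartan}, and put $z=\sum_j\mathbf v_jH_{j,m}\in\f$. Then
\[
\Delta z-z\ox1-1\ox z\in t\,\f\ox\f,\qquad [z,E_i]\in t\,\f\quad(0\le i\le r),\qquad (z,z)\notin t^2R .
\]
\end{prop}
\begin{proof}
Let $\mathfrak A\subset U^+$ be the lattice dual to $\f^{\rm res}$. Since $\f^{\rm res}$ is a subalgebra, $\Delta\mathfrak A\subset\mathfrak A\ox\mathfrak A$. By (Q2) and (Q3), $\mathfrak A$ has a basis of ordered monomials in the $E_\beta$ and in the elements $y_{i,l}$ defined by
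\[
H_{j,l}=u_l\sum_iC_{ij}(l\eps)\,y_{i,l}.
\]
In particular $z\in t\,\mathfrak A$.

For $l<m$, the denominator of $l\eps_0$ is divisible by $m$. The rational zeros of $\det C$ have bounded denominators, so $C(l\eps)$ is invertible over $R$, and $y_{i,l}\in\f$. Hence $\mathfrak A\subset\f$ in all weights strictly smaller than $m\delta$. Applying $\Delta$ to $z/t$ gives the first claim.

By (Q1), $z$ commutes with the $K_i$, and $[z,x^\pm_{j,n}]\in tU_R$. Each $E_i$ is a polynomial in these generators, with coefficients which are rational functions of $q^{1/6}$ independent of $m$. For large $m$ these coefficients lie in $R$. So $[z,E_i]\in tU_R\cap U^+=t\,\f$.

Finally, $(z,z)=u_m\mathbf v^TB(m\eps)\mathbf v$ has a simple zero at $t=0$ by Lemma \ref{lem:cartan}.
\end{proof}

\subsection{Non-vanishing}
\begin{prop}\label{prop:nonzero}
Let $\eps=\eps_0$, $N=s+1$ and $k_1=\dots=k_N=0$. For some choice of the $c_\nu$, the distribution $W_z^+$ applied to \eqref{corr} has nonzero pairing with $\mathsf g$.
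\end{prop}
\begin{proof}
Let $f\in\Omega_{m\delta}$ be a component of depth $p\ge1$. By Propositions \ref{prop:local} and \ref{prop:z}, $W^\pm_zf$ is supported on the diagonal line. It is translation invariant, because vectors of depth $1$ in each non-vacuum factor have no component in $\del V$. It is homogeneous of degree $p-n\mp s$.

A nonzero distribution with these properties has degree at most $1-n$. Hence $W^-_zf=0$ always, and $W^+_zf=0$ unless $p\le s+1$.

Suppose that $\langle W^+_zf,\mathsf g\rangle$ also vanished at $\eps_0$ for every $f\in\Omega_{m\delta}$. Then Proposition \ref{prop:period} would give $(z,z)\in t^2R$, contrary to Proposition \ref{prop:z}. So the pairing is nonzero for some component with $p\le s+1$. At level zero, the tensor factors of depth $0$ play no role in such a component, so we may take $N=s+1$.
\end{proof}

\section{The lower bound}\label{sec:lower}
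The main result of this section is the following. We keep the notation above, with $N=s+1$.

\begin{prop}\label{prop:lower}
Let $k\in\CC$. If $\K^k$ vanishes in depths at most $s$, then $\dim\I^k_s\ge\mult(s)$.
\end{prop}

We shall first construct a charge at $\eps=\eps_0$, then pass to all $\eps$, and finally let $\eps\to0$.

\subsection{The charge at resonance}
Let $\eps=\eps_0$. Introduce bosons $a_{i,l}$, $0\le i\le r$, with $[a_{i,l},a_{j,-l}]=l\eps(\alpha_i,\alpha_j)$. We extend the notation $a_{\gamma,l}$ linearly in $\gamma$. Put
\[
\V_\gamma:=V\ox\CC[a_{i,-l}]_{l\ge1}|\gamma\rangle ,
\]
with $\del|\gamma\rangle=a_{\gamma,-1}|\gamma\rangle$ and $[\del,a_{i,-l}]=la_{i,-l-1}$. We give $|\gamma\rangle$ depth $0$. The \emph{screening currents} act on $\V_\gamma$ by
\[
S_i(x):=\ee_i(x)\exp\Bigl(\sum_{l\geq1}\frac{a_{i,-l}}lx^l\Bigr)\exp\Bigl(-\sum_{l\geq1}\frac{a_{i,l}}lx^{-l}\Bigr)e^{\alpha_i}x^{\eps(\alpha_i,\gamma)} .
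\]
On $\V_{m\delta}$ all powers of $x$ are integral, and we put $S_i=\Res S_i(x)$.

The elements $b_{i,-l}:=a_{i,-l}-\eps(\bar\alpha_i)_{-l}$, in which $\h$ acts diagonally on $V$, commute with the screening currents. Let $M=\CC[b_{i,-l}]_{l\geq1}$ and $\mathcal D=M\vac|m\delta\rangle$. Then $\mathcal D$ is stable under $\del$ and killed by the $S_i$.

\begin{lem}\label{lem:charge}
For generic $k_\nu,c_\nu$ there is a vector $A\in\V_{m\delta}$, of weight zero and depth $s+1$, such that $S_iA\in\del\V_{m\delta+\alpha_i}$ for all $i$, and $A\notin\del\V_{m\delta}+\mathcal D$.
\end{lem}
\begin{proof}
Put
\[
\Psi=\exp\Bigl(\sum_{a,l}\frac{a_{i_a,-l}}lx_a^l\Bigr)\,\ee_{i_1}(x_1)\cdots\ee_{i_n}(x_n)\vac|\gamma\rangle .
\]
Its components are correlators, and $\sum_a\del\Psi/\del x_a=\del\Psi$. For $\gamma=m\delta$, Proposition \ref{prop:local} and homogeneity give a finite sum
\begin{equation}\label{deltas}
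W_z^+\Psi=\sum_\kappa\delta^{(\kappa)}(x_1-x_n,\dots,x_{n-1}-x_n)\,e^{x_n\del}A_\kappa ,
\end{equation}
where $A_\kappa$ has depth $s+1-|\kappa|$. Put $A=A_0$. For any distribution of the form \eqref{deltas}, call the class of $A_0$ modulo $\del$ its \emph{total integral}. It does not depend on which variable is singled out.

Now add a variable $x_0$ of colour $i$. Let $W'$ be the boundary value of the resulting $\Psi$ in which $x_0$ comes first and the other variables are ordered according to $z$. Let $W''$ be the one in which $x_0$ comes last.

Before the boundary value in $x_0$ is taken, each is holomorphic for $x_0$ in a half-plane. For large $|x_0|$ each equals $S_i(x_0)$ applied to \eqref{deltas}, since $(\alpha_i,m\delta)=0$. Hence $W'$ and $W''$ are obtained from \eqref{deltas} by replacing $A_\kappa$ with $S_i(x_0-x_n\mp\ii0)A_\kappa$. So $W'-W''$ has the form \eqref{deltas} in $n+1$ variables, with total integral $2\pi\ii\,S_iA$. Its sum over the choices of $x_0$ among the variables of colour $i$ is $W^+_{E_iz-zE_i}\Psi$. This vanishes by Proposition \ref{prop:z}. Therefore $S_iA$ is a total derivative.

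The vector $A$ is polynomial in the $k_\nu$ and $c_\nu$, while $\del\V_{m\delta}+\mathcal D$ does not depend on them. So it is enough to prove the last claim at the point given by Proposition \ref{prop:nonzero}. Put $\mathsf g_1(x)=e^{-x^2/2}$, and let $\mathrm{ev}_x:\V_{m\delta}\to V$ be the substitution
\[
a_{i,-l}\mapsto\frac{(\log\mathsf g_1)^{(l)}(x)}{(l-1)!},\qquad|m\delta\rangle\mapsto\mathsf g_1(x)^n .
\]
The nonzero pairing in that proposition equals $\int_\RR e^{x\del}\mathrm{ev}_x(A)\,dx$. This would vanish if $A$ were a total derivative. So $A\notin\del\V_{m\delta}$.

Finally, consider the projection of $V$ onto its vacuum line. It commutes with $\del$, and it kills $A$ because the levels are zero. It maps $\mathcal D$ isomorphically onto $\CC[a_{i,-l}]|m\delta\rangle$. So if $A=\del A'+A''$ with $A''\in\mathcal D$, then $A''\in\del\mathcal D$, a contradiction.
\end{proof}

\subsection{Arbitrary $\eps$}
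Let $V_+\subset V$ be the part of positive depth. On $M\ox V$, let $\del$ denote the ordinary translation operator, and put
\[
S_i^\eps:=\Res\,\exp\Bigl(\eps\sum_{l\ge1}\frac{(\bar\alpha_i)_{-l}}lx^l\Bigr)\ee_i(x),
\qquad\del_i^\eps:=\del+\eps(\bar\alpha_i)_{-1}.
\]
The operator $\del_i^\eps$ is injective on $M\ox V_+$ for every $\eps$. (Consider the terms of lowest depth in $M$ and highest degree in $V$.) Fix a $G^N$-stable complement $\mathcal C$ to the total derivatives in the depth $s+1$ part of $M\ox V_+$.

\begin{lem}\label{lem:alleps}
For all $\eps,k_\nu,c_\nu$, the equations
\begin{equation}\label{system}
S_i^\eps A=\del_i^\eps B_i,\qquad0\le i\le r,
\end{equation}
have a nonzero solution, with $A\in\mathcal C$ of weight zero and $B_i\in M\ox V$ of weight $\bar\alpha_i$ and depth $s$.
\end{lem}
\begin{proof}
First let $\eps=\eps_0$, and let $k_\nu,c_\nu$ be generic. Letting $M$ act on $V|\gamma\rangle$ identifies $\V_\gamma$ with $M\ox V$. The translation operator of $\V_\gamma$ becomes $\del+\eps\bar\gamma_{-1}+b_{\gamma,-1}$. The operator $S_i$ becomes $S_i^\eps$ plus terms which raise the polynomial degree in $M$.

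Take the vector of Lemma \ref{lem:charge}. After subtracting an element of $\mathcal D$, it lies in $M\ox V_+$. Add a total derivative so as to make its lowest $M$-degree as large as possible. Its component of lowest $M$-degree is then not in the image of $\del$. Since $\del_i^\eps$ is injective, this component solves \eqref{system} for suitable $B_i$. We may move it into $\mathcal C$, because $S_i^\eps\del=\del_i^\eps S_i^\eps$ on vectors of weight zero.

Now \eqref{system} is a finite linear system which does not involve $m$, and whose coefficients are polynomial in $\eps,k_\nu,c_\nu$. The existence of a nonzero solution is a Zariski-closed condition. It holds on infinitely many hyperplanes $\eps=s/(mh^\vee)$, and hence everywhere.
\end{proof}

\subsection{The limit $\eps\to0$}
\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $k_\nu=k$ and $c_\nu=\nu$. By Lemma \ref{lem:alleps}, \eqref{system} has a polynomial solution
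\[
A=A^0+\eps A^1+\cdots,\qquad B_i=B_i^0+\eps B_i^1+\cdots,
\]
which is nonzero at $\eps=0$. Since $\del$ is injective on $M\ox V_+$, we have $A^0\neq0$.

At order zero, $\ee_{i,0}A^0=\del B_i^0$. The left side lies in $\mathcal C$, so both sides vanish. The $\ee_{i,0}$ generate $\g^{\oplus N}$: they are the images of the positive Chevalley generators of the loop algebra under evaluation at the distinct points $c_\nu^h$. So $A^0$ is $G^N$-invariant, and $B_i^0=0$.

At order one we get, in $\mathcal Z:=(M\ox V_+)/\del$,
\begin{equation}\label{order1}
\ee_{i,0}A^1+\sum_{l\ge1}\frac1l(\bar\alpha_i)_{-l}\,\ee_{i,l}A^0=0 .
\end{equation}
Fix $\nu$. Let $\psi:\mathcal Z\to\g$ be any $G^N$-equivariant map, where $G^N$ acts on $\g$ through its $\nu$th factor. Define an equivariant map $\Xi:\g\ox\g\to\g$ by
\[
\Xi(X\ox X')=\psi\Bigl(\sum_{l\ge1}\frac1lX^{(\nu)}_{-l}X'^{(\nu)}_lA^0\Bigr).
\]
By Schur's lemma, $\psi$ kills the terms of \eqref{order1} which involve any other factor. So
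\[
\Xi(\bar\alpha_i\ox e_i)=(\bar\alpha_i,\psi A^1)\,e_i .
\]

The map $\Xi$ is a multiple $\xi_0$ of the bracket plus, in type $A$ only, a multiple of the traceless anticommutator. The latter vanishes on $\bar\alpha_i\ox e_i$. Hence $\xi_0(\alpha_i,\alpha_i)=(\bar\alpha_i,\psi A^1)$. Multiplying by $n_i$ and summing over $i$ gives $2h^\vee\xi_0=0$.

Thus $\Xi$ is symmetric, and it kills the antisymmetric tensor $[X,I_b]\ox I_b$. This says that $\psi(Q^{(\nu)}(X)A^0)=0$ for every $\psi$. Therefore $Q^{(\nu)}(X)A^0=0$ in $\mathcal Z$, for every $\nu$.

Now split each of $M$ and the $N$ factors $V^k$ into its vacuum line and its part of positive depth. The operators $\del$ and $Q^{(\nu)}$ respect the resulting decomposition. So we get a nonzero class in $(M'\ox(V^k_+)^G)/\del$ which $Q$ sends to a total derivative. Here $M'$ is either $\CC$, or a nonempty tensor product of parts of positive depth.

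In the second case $M'$ is a free $\CC[\del]$-module with generators of positive depth. Then $(M'\ox V^k)/\del$ is a direct sum of copies of $V^k$, and we obtain a nonzero element of $\K^k$ of depth at most $s$. This is excluded by hypothesis. So $M'=\CC$, and $\I_s^k\neq0$.

It remains to treat the case $\mult(s)=2$. The diagram involution of $D_{2n}$ permutes the $e_i$, the $E_i$, the $a_{i,l}$ and the $H_{i,l}$, and every step above is equivariant. The vector in Lemma \ref{lem:charge} has the same parity as $\mathbf v$. Running the argument in each eigenspace, we obtain one even and one odd element of $\I^k_s$.
\end{proof}

This completes the proof of Theorem \ref{thm:alg}.

\section{The principal chiral model}\label{sec:pcm}

\subsection{Renormalized operators}\label{sec:ren}
We work on the Euclidean plane with complex coordinate $x$. Field configurations have the weight
\[
\exp\frac1{2\pi\lambda}\int(g^{-1}\del g,g^{-1}\db g)\,d^2x .
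\]
With $g=\exp(\sqrt\lambda\,\varphi)$, the integrand becomes $\frac1{2\pi}(\del\varphi,\db\varphi)+\lambda U+O(\lambda^2)$, where
\[
U=-\frac1{24\pi}\bigl([\varphi,\del\varphi],[\varphi,\db\varphi]\bigr).
\]
The propagator is $\log(\mu^2x\bar x)$, where $\mu$ is the renormalization scale. At $\lambda=0$ the fields $j=\del\varphi$ and $\bar\jmath=\db\varphi$ generate two copies $V^\infty$ and $\bar V^\infty$ of the Fock space.

We use the following facts of renormalized perturbation theory. See \cite{Po1,Fr,BBBCD,Ng} for the renormalization of the model, and \cite{ZJ} for composite operators.
\begin{enumerate}[(R1)]
\item The model can be renormalized to all orders, with $\mu$ the only scale, so as to preserve the Ward identities of $G\times G$, of the Euclidean group, and of $g\mapsto g^{-1}$. Its beta function is $\beta=\beta_0\lambda^2+O(\lambda^3)$ with $\beta_0\ne0$.
\item The renormalized $G\times G$-invariant local operators with $a$ derivatives $\del$ and $b$ derivatives $\db$, modulo the quantum equations of motion, form a free $\CC[[\lambda]]$-module $\OO_{a,b}$. Its reduction modulo $\lambda$ is the part of $(V^\infty\ox\bar V^\infty)^G$ of depths $(a,b)$.
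\item The Callan--Symanzik operator $\mathsf D=\beta\,\del_\lambda+\Gamma$ acts on each $\OO_{a,b}$, and commutes with $\del$ and $\db$. Here $\Gamma=O(\lambda)$ is the matrix of anomalous dimensions in any basis.
\end{enumerate}
Statement (R2) is the usual basis of Goldschmidt--Witten counting. It holds because at $\lambda=0$ the equations of motion and the Ward identities are resolved by the Koszul complex of $\del\db$ and the de Rham complex of the constant mode of $\varphi$. Neither has higher cohomology, so nothing obstructs the deformation.

A \emph{conservation law} of type $(a,b)$, with $a,b\geq0$, is a pair
\[
(\mathsf T,\Theta)\in\OO_{a+1,b}\oplus\OO_{a,b+1}\qquad\text{with}\qquad\db\,\mathsf T=\del\,\Theta .
\]
Let $\mathcal C_{a,b}$ be the module of these, modulo the trivial laws $(\del O,\db O)$. The \emph{charge} $\oint(\mathsf T\,dx+\Theta\,d\bar x)$ has spin $a-b$. It acts on local operators and commutes with $\del$ and $\db$. The commutator of two charges is the charge of the law obtained by applying the first charge to the second law.

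\subsection{The classification}
Our main result is the following.

\begin{thm}\label{thm:pcm}
For every compact simple $G$ and every $s\ge1$, the $\CC[[\lambda]]$-modules $\mathcal C_{s,0}$ and $\mathcal C_{0,s}$ are free of rank $\mult(s)$. All other $\mathcal C_{a,b}$ vanish. All the charges commute.

For each invariant polynomial $P$ of degree $s+1$ obeying \eqref{period}, there is a conservation law with $\lambda^{(s+1)/2}\,\mathsf T=P(g^{-1}\del g)+O(\lambda)$, and these laws generate $\mathcal C_{s,0}$.
\end{thm}
\begin{proof}
Proposition \ref{prop:nonren} below gives $\mathcal C_{s,0}\cong\I^\infty_s\ox\CC[[\lambda]]$. Theorem \ref{thm:alg} then gives the rank. It also gives the last claim, since $j=\lambda^{-1/2}g^{-1}\del g$ at leading order. The case of $\mathcal C_{0,s}$ is the mirror image, and $\mathcal C_{0,0}=0$ because $\OO_{1,0}=\OO_{0,1}=0$.

For $a,b\ge1$, consider the complex
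\[
\OO_{a,b}\to\OO_{a+1,b}\oplus\OO_{a,b+1}\to\OO_{a+1,b+1}.
\]
It is exact in the middle modulo $\lambda$, by the K\"unneth formula and the injectivity of $\del$ on $V^\infty_+$. It is therefore exact in the middle, and $\mathcal C_{a,b}=0$. In particular, charges of positive spin commute with charges of negative spin.

The symmetry $g\mapsto g^{-1}$ acts on $V^\infty$ by $(-1)^{\deg}$. By Theorem \ref{thm:alg} it acts by $(-1)^{s+1}$ on $\I_s^\infty$, and hence on $\mathcal C_{s,0}$. The commutator of laws of spins $s$ and $s'$ lies in $\mathcal C_{s+s',0}$ but has parity $(-1)^{s+s'}$. So it vanishes.
\end{proof}

\subsection{The first order}
Part (ii) of the next lemma is a case of the known one-loop formula for symmetric spaces; see \cite{CMS}.

\begin{lem}\label{lem:first}
\begin{enumerate}[(i)]
\item If $O\in\OO_{a,0}$ reduces to $A$ modulo $\lambda$, then
\[
\db O=-\tfrac14\lambda\,(I_b,\bar\jmath)\,Y(I_b)A+O(\lambda^2).
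\]
\item We have $\Gamma=O(\lambda^2)$ on $\OO_{a,0}$, and $\Gamma=-\beta_0\lambda+O(\lambda^2)$ on $\OO_{a,1}$.
\end{enumerate}
\end{lem}
\begin{proof}
To first order, an operator with leading term $A\in(V^\infty\ox\bar V^\infty)^G$ is
\begin{equation}\label{first}
A(x)+\lambda A_1(x)+\lambda\;\mathrm{f.p.}\!\int_{|y-x|>\varepsilon}U(y)A(x)\,d^2y .
\end{equation}
Products are taken in the free theory, f.p.\ denotes the finite part as $\varepsilon\to0$, and the choice of scheme is absorbed in $A_1$. Near $x=0$ we write $\varphi(y)=\varphi_0+\Phi(y)+\bar\Phi(\bar y)$, where $\varphi_0$ is the constant mode.

We first determine $A_1$. Under the shift $\varphi\mapsto\varphi+X$, and using the free equations of motion, $U$ varies by
\[
-\frac1{24\pi}(\db K_X+\del\bar K_X),\qquad K_X=(X,[\varphi,[\varphi,\del\varphi]]),\quad\bar K_X=(X,[\varphi,[\varphi,\db\varphi]]).
\]
In the Ward identity, the outer boundary term cancels against the first-order correction to the Noether current. The variation of $A_1$ must therefore cancel the term on the small circle. That term is $\frac1{24}(\Res K_X+\Res\bar K_X)A$.

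In this expression, the terms linear in $\varphi_0$ add up to the adjoint action of a multiple of $[\varphi_0,X]$, which kills $A$. The quadratic terms have no residue. What is left is $\frac18(Y(X)+\bar Y(X))A$, where $\bar Y$ is the copy of $Y$ acting on $\bar V^\infty$. Hence, up to a term independent of $\varphi_0$,
\[
A_1=-\tfrac18\bigl(Y(\varphi_0)+\bar Y(\varphi_0)\bigr)A .
\]

Now let $A\in(V^\infty)^G$. Then $\db A_1=-\frac18(I_b,\bar\jmath)Y(I_b)A$. Applying $\db$ to the integral in \eqref{first} gives the boundary term $-\pi\Res_yU(y)A$. Its dependence on $\varphi_0$ drops out for the same reason as before, and it equals
\[
-\tfrac1{24}(I_b,\bar\jmath)\Res\,{:}(I_b,[\Phi,[\Phi,\Phi']]){:}\,A=-\tfrac18(I_b,\bar\jmath)Y(I_b)A .
\]
Adding the two contributions proves (i).

For (ii), we look at how $\mu$ enters \eqref{first}. Wick ordering depends on $\mu$ only through pairs of undifferentiated fields, and there are none in $A$ or $A_1$. In $U$ they produce a multiple of $(\del\varphi,\db\varphi)=\frac12\del\db(\varphi,\varphi)$. This is absorbed by rescaling the field, and its boundary term on the small circle vanishes on $A$.

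There remains the logarithmic divergence of the integral, which is the coefficient of $1/(y\bar y)$ in $U(y)A(0)$. It arises from the terms of $U$ containing $\Phi$, $\Phi'$, $\bar\Phi$ and $\bar\Phi'$ once each. The tensor $\Res\,{:}\Phi\ox\Phi'{:}$ is antisymmetric, and its components generate the rotations of $V^\infty$. By the Jacobi identity, the coefficient is therefore a multiple of $\mathsf R(I_b)\bar{\mathsf R}(I_b)A$, where $\mathsf R$ and $\bar{\mathsf R}$ are the actions of $\g$ on $V^\infty$ and $\bar V^\infty$.

This operator vanishes in depths $(a,0)$. On invariants $\mathsf R=-\bar{\mathsf R}$, so in depths $(a,1)$ it is minus the Casimir of the adjoint representation. Thus $\Gamma=\gamma_1\lambda+O(\lambda^2)$ on $\OO_{a,1}$, for a scalar $\gamma_1$ independent of $a$.

To find $\gamma_1$, apply $\mathsf D\db=\db\mathsf D$ to an operator with leading term $A=\frac12(j,j)$. Here $Y(X)A=h^\vee(X,\del j)\ne0$. By (i), the terms of order $\lambda^2$ give $\beta_0+\gamma_1=0$.
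\end{proof}

\subsection{Non-renormalization}
\begin{prop}\label{prop:nonren}
There are isomorphisms of $\CC[[\lambda]]$-modules
\[
\OO_{a,0}\cong(V^\infty_a)^G[[\lambda]],\qquad\OO_{a,1}\cong(V^\infty_a\ox\bar V^\infty_1)^G[[\lambda]],
\]
equal to the identity modulo $\lambda$, under which $\del$ is the free translation operator and
\[
\db=-\tfrac14\lambda\,(I_b,\bar\jmath)\,Y(I_b)\qquad\text{exactly on }\OO_{a,0}.
\]
Here the subscripts denote depth. Consequently $\mathcal C_{s,0}\cong\I_s^\infty\ox\CC[[\lambda]]$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:first}(ii), the connection $\beta^{-1}\mathsf D$ has no pole at $\lambda=0$ on $\OO_{a,0}$. On $\OO_{a,1}$ it has a simple pole with residue $-1$, so it has no pole on $\lambda\OO_{a,1}$. A connection on a free $\CC[[\lambda]]$-module without a pole has a unique horizontal basis with a given reduction modulo $\lambda$. These bases define the isomorphisms.

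By (R3) and Lemma \ref{lem:first}(i), the maps
\[
\del:\OO_{a,0}\to\OO_{a+1,0},\qquad\del:\lambda\OO_{a,1}\to\lambda\OO_{a+1,1},\qquad\db:\OO_{a,0}\to\lambda\OO_{a,1}
\]
are horizontal. Their matrices in horizontal bases are therefore independent of $\lambda$, and equal to their leading terms.

Finally, suppose $\db\,\mathsf T=\del\,\Theta$. Then $\Theta\in\lambda\OO_{s,1}$, and $\Theta$ is determined by $\mathsf T$, because $\del$ is injective modulo $\lambda$. Such a $\Theta$ exists precisely when $Y(X)$ sends every Taylor coefficient of $\mathsf T$ to a total derivative, for all $X$.
\end{proof}

This completes the proof of Theorem \ref{thm:pcm}.

\begin{rem}
The argument uses $\beta_0\neq0$ in an essential way. The running of the coupling, which is the source of the anomaly, also prevents it from being corrected at higher orders.
\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:period}}\label{sec:app}
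Put $\sigma_{ab}=\eps(\alpha_a,\alpha_b)$, and write $x_{ab}=x_a-x_b$, and similarly for other variables. Let $L$ be the Laplacian matrix of the complete graph on $\{1,\dots,n\}$ with edge weights $\sigma_{ab}/(x_{ab}y_{ab})$. Put
\[
\mathsf B(x,y)=\det(1+L).
\]

\emph{A Gaussian integral.} Fix orders $\prec$ and $\prec'$. Choose real numbers $\eta_a$ increasing along $\prec$, and $\xi_a$ increasing along $\prec'$. Consider the contour
\[
x_a\in\RR+\ii\eta_a,\qquad y_a\in\xi_a+\ii\RR .
\]
It contains exactly one point with $x=y$. Let $\Lambda_{ab}$ be the branch of $\log(x_{ab}/y_{ab})$ on the contour which vanishes there. We claim that
\begin{equation}\label{gauss}
\int\exp\Bigl(-\tfrac12\sum_a(x_a^2-y_a^2)+\sum_{a<b}\sigma_{ab}\Lambda_{ab}\Bigr)\,\mathsf B(x,y)\,d^nx\,d^ny=(2\pi\ii)^n .
\end{equation}

Put $\tau=x-y$ and
\[
\vartheta_a=\frac{x_a+y_a}2-\sum_{b\ne a}\sigma_{ab}\frac{\Lambda_{ab}}{\tau_{ab}} .
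\]
On the contour, $\tau_{ab}$ vanishes only where the lines traced by $x_{ab}$ and $y_{ab}$ cross, and there $\Lambda_{ab}=0$. So $\vartheta$ is holomorphic near the contour. The exponent in \eqref{gauss} is $-\sum_a\tau_a\vartheta_a$. At fixed $\tau$, the Jacobian matrix $\del\vartheta/\del y$ is $1+L$.

The integrand is thus the pull-back of the closed form $e^{-\tau\cdot\vartheta}\,d^n\tau\,d^n\vartheta$ on $\CC^{2n}$ by a map which depends smoothly on the $\sigma_{ab}$. The exponential has Gaussian decay, and the derivatives of the map grow at most polynomially, locally uniformly in $\sigma$. By Stokes' theorem the integral is independent of $\sigma$. At $\sigma=0$ it equals $(2\pi\ii)^n$. This proves \eqref{gauss}.

Comparing arguments at the point $x=y$, we find that, with principal branches,
\[
q^{\prec,\prec'}\exp\sum_{a<b}\sigma_{ab}\Lambda_{ab}=\prod_{a\prec b}(x_b-x_a)^{\sigma_{ab}}\prod_{a\prec'b}(y_b-y_a)^{-\sigma_{ab}} .
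\]
Substitute $y=\ii y'$, multiply \eqref{gauss} by $u_\prec u'_{\prec'}q^{\prec,\prec'}$, and sum over both orders. Shifting the contours to the real axes, we obtain
\begin{equation}\label{pairing}
\bigl\langle(W_u^+\ox W_{u'}^-)\,\mathsf B(x,\ii y'),\ \mathsf g\ox\mathsf g\bigr\rangle=(\text{a unit of }R)\cdot(u,u'),
\end{equation}
where the unit depends only on $\gamma$.

The left side is unchanged if we average $\mathsf B$ over the colour-preserving permutations of $x$ and of $y$ separately. It remains to show that this average lies in $\Omega_\gamma\ox\Omega_\gamma[\eps]$. As $\mathsf B$ is symmetric under $x\leftrightarrow y$, it is enough to show that for fixed $y$ and $\eps$ its average in $x$ lies in $\Omega_\gamma$.

\emph{Forests.} By the matrix-forest theorem, $\mathsf B$ is the sum, over all partitions of the variables into blocks $J$, of
\[
\prod_J\,|J|\sum_{\text{trees on }J}\ \prod_{\text{edges }ab}\frac{\sigma_{ab}}{x_{ab}y_{ab}} .
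\]
Root each tree on $J$ at a fixed vertex, and let $p(a)$ be the parent of $a$. Greene's identity \cite{Gr} says that
\[
\prod_a\frac1{y_a-y_{p(a)}}=\sum_\prec\prod_a\frac1{y_a-y_{a^+}} .
\]
The sum is over the orders in which each vertex precedes its parent, $a^+$ is the successor of $a$, and the products omit the root. Hence the sum over trees on $J$ is, as a function of $x$, a linear combination of the functions
\[
\kappa_\prec(x)=\prod_{a\text{ not last}}\ \sum_{b\succ a}\frac{(\alpha_a,\alpha_b)}{x_{ab}} .
\]

Let $\mathbf e_J(x)\in\g$ be the depth one component of $\prod_{a\in J}e_{i_a}(x_a)\vac$ in $V^0$. Choose $f_i\in\g$ with $[f_i,e_j]=\delta_{ij}\bar\alpha_i$ for $0\le i,j\le r$. Acting with $f_i$ replaces one current of colour $i$ by the Cartan current $\bar\alpha_i(x_a)$. At level zero a nonempty product of currents has no vacuum component, so for $|J|\ge2$ only the annihilation part of the Cartan current contributes in depth one. This gives
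\[
[f_i,\mathbf e_J]=\sum_{a:\,i_a=i}\Bigl(\sum_{b\in J\setminus a}\frac{(\alpha_a,\alpha_b)}{x_{ab}}\Bigr)\mathbf e_{J\setminus a} .
\]
Iterating, we see that the symmetrization of $\kappa_\prec$ is a multiple of a component of $\mathbf e_J$.

Finally, consider a symmetrized product of components of $\mathbf e_{J_1},\dots,\mathbf e_{J_p}$. Up to a scalar, it is the coefficient of $\prod_\nu c_\nu^{|J_\nu|}$ in a component of \eqref{corr} lying in $\g^{\ox p}\subset(V^0)^{\ox p}$. Indeed, the colours in a block are determined by its size and the finite part of its weight. So this product lies in $\Omega_\gamma$. Together with \eqref{pairing}, this completes the proof of Proposition \ref{prop:period}.

\end{document}
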